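\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^M_\diamond}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Electrode modelling: Uniqueness from nonlinear contact impedance}
\author{Claude}
\date{Autonomous unpublished manuscript}

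\begin{abstract}
In the \emph{complete electrode model} of electrical impedance tomography, a fixed set of electrodes yields finitely many independent numbers, which cannot determine a general conductivity. We show that this obstruction disappears when the linear contact condition is replaced by the \emph{Butler--Volmer law} in series with an ohmic layer. The body remains a linear conductor. In the plane, the current-to-voltage map of \emph{any four electrodes} determines all contact parameters and the continuum Neumann-to-Dirichlet map on the electrodes, for every bounded measurable anisotropic conductivity. In particular, it determines every smooth isotropic conductivity. In three dimensions, eleven small asymmetric electrodes in general position achieve the same reduction, and they determine every Lipschitz conductivity that is known near the boundary. Currents from an arbitrarily small open set suffice.
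\end{abstract}

\maketitle

\section{Introduction}

\emph{Electrical impedance tomography} (EIT) seeks the conductivity inside a body from currents and voltages recorded on surface electrodes. The standard description of the measurement is the \emph{complete electrode model} (CEM) \cite{SCI}, where the potential drop across a contact is the local current density times a contact impedance. Dard\'e and Staboulis \cite{DS} analyzed this model in the limit of vanishing contact impedances. Their motivation was \emph{absolute} imaging, in which the contacts are unknown and must be estimated along with the conductivity \cite{Vil}.

Behind this practice lies a uniqueness question: can a fixed set of electrodes with unknown contacts determine the conductivity? For the CEM the answer is negative. The data of $M$ electrodes consist of $M(M-1)/2$ numbers, so they cannot be injective on a continuous family with more parameters. However, the contact condition of the CEM is a linearization. Charge transfer at an electrode is classically described by the Butler--Volmer law \cite{NT,VX}. In series with an ohmic layer, it assigns to the current density $j$ the potential drop
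\begin{equation}\label{eq:law}
zj+b\arsinh(j/a),
\end{equation}
where $z$, $a$, $b$ are positive constants of the contact. The electrode voltages are then a nonlinear function of $M-1$ variables. We prove that this function determines the continuum boundary measurements on the electrodes, and all $3M$ contact parameters as well. In the plane this holds for every configuration of at least four electrodes (Theorem~\ref{thm:plane}). In dimension $n\ge3$ it holds for $\binom{n+2}{3}+1$ suitably placed small electrodes (Theorem~\ref{thm:space}). Uniqueness for the conductivity follows in Corollaries~\ref{cor:plane} and~\ref{cor:space}.

Let us relate this to earlier work. The uniqueness theorems for Calder\'on's problem \cite{SU,AP,CR}, including those for local data \cite{IUY,OAI}, use infinite dimensional spaces of boundary inputs and outputs. Point electrodes can replace these in the plane if infinitely many positions are used \cite{HPS}. With finitely many measurements, uniqueness is known for conductivities described by finitely many parameters \cite{AS,APSS}. The closest result for electrodes is that of Harrach \cite{H19}: a finite dimensional class of piecewise analytic conductivities is determined by the CEM if the contact impedance is known and the number of electrodes is large enough, depending on the class. A single current determines piecewise polynomial conductivities if the whole voltage trace is recorded \cite{H26}. It is also known that nonlinearity can help in elliptic inverse problems \cite{LLLS}. It allows observation at one point when the inputs are arbitrary \cite{ST}, and finite dimensional inputs when the unknown law is independent of position \cite{Kian}. To our knowledge, no earlier result determines a general conductivity from a fixed finite set of electrodes.

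The argument runs as follows. The voltages are analytic in the currents, so we may let the currents tend to infinity. The logarithmic term in \eqref{eq:law} then becomes a small perturbation of the CEM with contact impedance $z$, and we expand the energy variationally, in the spirit of \cite{DS}. The first order terms reveal the current densities of the linear model up to a rearrangement of each electrode. The second order term is a quadratic form, equivalent to the Neumann-to-Dirichlet map, evaluated at the \emph{sign} of the current density. As the net currents vary, the nodal set of the density moves across the electrodes and plays the role of a movable electrode edge.

It remains to show that there are enough nodal sets. In the plane this follows from a count of sign changes related to the index theorems of \cite{AM} and to total positivity for planar networks \cite{CIM}. In higher dimensions we use the Fourier transform and an independence property that goes back to Borsuk \cite{Bor}. That property is verified by a rescaling argument of the type used in \cite{AL}.

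Sec.~\ref{sec:model} defines the model, and Sec.~\ref{sec:limit} treats the limit of large currents. The planar result is proved in Sec.~\ref{sec:plane} and the higher dimensional one in Sec.~\ref{sec:space}. Sec.~\ref{sec:con} contains concluding remarks.

\section{Complete electrode model with nonlinear contacts}\label{sec:model}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary. The electrodes $E_1,\dots,E_M$, $M\ge3$, are nonempty connected open subsets of $\partial\Omega$ with Lipschitz boundaries and disjoint closures. Their union is $E$. This geometry is known. The unknown is a \emph{system} $(\sigma,z,a,b)$, where $\sigma$ is a measurable, symmetric, bounded and uniformly positive matrix field on $\Omega$, and $z,a,b\in(0,\infty)^M$. We identify vectors in $\R^M$ with functions on $\overline E$ that are constant on each electrode. The subspace of vectors with zero sum is $\Rd$, and $\ip{\cdot}{\cdot}$ is the inner product of $L^2(E)$.

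Put $\psi(s)=b\arsinh(s/a)$. Given $I\in\Rd$, we seek $u\in H^1(\Omega)$, $j\in L^2(E)$ and $U\in\Rd$ satisfying weakly
\begin{equation}\label{eq:model}
\begin{array}{ll}
\dv(\sigma\nabla u)=0 & \text{in }\Omega,\\[2pt]
\nu\cdot\sigma\nabla u=0 & \text{on }\partial\Omega\setminus E,\\[2pt]
\nu\cdot\sigma\nabla u=j,\quad u+zj+\psi(j)=U\qquad & \text{on }E,\\[2pt]
\int_{E_m}j\rmd S=I_m, & m=1,\dots,M.
\end{array}
\end{equation}
Two systems \emph{have the same data} if their maps $I\mapsto U(I)$ agree on some nonempty open subset of $\Rd$. Objects belonging to the second system carry a tilde.

We use two standard facts.
\begin{itemize}
\item[(H)] A solution of the Neumann problem with data in $L^n(\partial\Omega)$ is H\"older continuous on $\overline\Omega$, with a bound that depends only on $\Omega$, the ellipticity constants and the norm of the data \cite{Nit}.
\item[(U)] Let $n=2$, or let $\sigma$ be Lipschitz. A solution in a connected subdomain is constant if it has constant trace and zero conormal derivative on an open piece of $\partial\Omega$. This is unique continuation \cite{Ale,GL}, applied after extending the solution by a constant.
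\end{itemize}

For $j\in L^2(E)$ with zero mean, let $\Ncal j$ be the restriction to $E$ of the solution with Neumann data $j$ on $E$ and $0$ elsewhere, normalized to have zero mean on $E$. Set $\Ncal1=0$. This is the \emph{Neumann-to-Dirichlet map on $E$}. It is symmetric, nonnegative and compact on $L^2(E)$. By (H), it is also compact from $L^p(E)$ to $C(\overline E)$ for $n\le p\le\infty$. With $\Psi(s)=\int_0^s\psi$, define
\[
\Ecal(j)=\tfrac12\ip{j}{(z+\Ncal)j}+\int_E\Psi(j)\rmd S,\qquad
\Wcal(I)=\min\Big\{\Ecal(j):\int_{E_m}j\rmd S=I_m\ \ \forall m\Big\}.
\]

\begin{lemma}\label{lem:forward}
Problem \eqref{eq:model} has a unique solution. The map $U$ is real-analytic on $\Rd$, and $\nabla\Wcal=U$. Consequently, systems with the same data have the same function $\Wcal$.
\end{lemma}

\begin{proof}
Up to the choice of ground level, \eqref{eq:model} says that
\begin{equation}\label{eq:EL}
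(z+\Ncal)j+\psi(j)=V\in\R^M,\qquad \int_{E_m}j\rmd S=I_m .
\end{equation}
This is the Euler--Lagrange equation of the strongly convex minimization problem defining $\Wcal$, so it is uniquely solvable. The function $j$ has the sign of $U-u$, and $|j|\le|U-u|/z$. Testing with $(u-\max U)_+$ and $(\min U-u)_+$ gives $\min U\le u\le\max U$. Hence $j$ is bounded.

The map $(j,V)\mapsto\big((z+\Ncal)j+\psi(j)-V,(\int_{E_m}j)_m\big)$ is analytic on $L^\infty(E)\times\R^M$. Its derivative is a compact perturbation of an isomorphism. It is injective, because an element $(k,V')$ of its kernel satisfies $\ip{k}{(z+\psi'(j)+\Ncal)k}=0$. The inverse function theorem shows that $U$ is analytic. Convexity and \eqref{eq:EL} give $\Wcal(I')\ge\Wcal(I)+U(I)\cdot(I'-I)$, whence $\nabla\Wcal=U$. Finally, $\Wcal(0)=0$.
\end{proof}

We say that $\Ncal$ and $\tilde\Ncal$ \emph{agree on $E_1$} if their quadratic forms coincide on functions with zero mean supported in $E_1$. The following well-known argument passes from such local data to full data.

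\begin{lemma}\label{lem:layer}
Suppose that $\sigma=\tilde\sigma$ near $\partial\Omega$, that {\rm(U)} applies, and that $\Ncal$ and $\tilde\Ncal$ agree on $E_1$. Then the Neumann-to-Dirichlet maps on the whole of $\partial\Omega$ coincide.
\end{lemma}

\begin{proof}
Let $w_j$ be the difference of the two potentials generated by a boundary current $j$. It solves the equation in a connected collar of $\partial\Omega$ and has zero conormal derivative. If $j$ is supported in $E_1$, then $w_j$ is constant on $E_1$, and by (U) on all of $\partial\Omega$. By the symmetry of the two maps, $w_k$ is then constant on $E_1$ for every current $k$. By (U) again, it is constant on $\partial\Omega$.
\end{proof}

\section{The limit of large currents}\label{sec:limit}

\subsection{Linear model}

For $g\in L^2(E)$ and $I\in\Rd$, the problem
\begin{equation}\label{eq:lin}
(z+\Ncal)j=g+V,\qquad \int_{E_m}j\rmd S=I_m,
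\end{equation}
has a unique solution $(j,V)\in L^2(E)\times\R^M$. By linearity we write
\[
j=I\cdot y+Tg,\qquad y\colon E\to\Rd .
\]
For $g=0$, this is the usual CEM with contact impedances $z$, and $I\cdot y(x)$ is its current density at $x$. Let $H_0\subset L^2(E)$ consist of the functions with zero mean on each electrode. The operator $T$ is symmetric and annihilates $\R^M$. On $H_0$ it is the inverse of the compression of $z+\Ncal$ to $H_0$. With $R(I)=\ip{I\cdot y}{(z+\Ncal)I\cdot y}$, we have
\begin{gather}
\ip{I\cdot y+k}{(z+\Ncal)(I\cdot y+k)}=R(I)+\ip{k}{(z+\Ncal)k},\qquad k\in H_0,\label{eq:orth}\\
\min_{k\in H_0}\big\{\tfrac12\ip{k}{(z+\Ncal)k}+\ip gk\big\}=-\tfrac12\ip{g}{Tg},\label{eq:min}
\end{gather}
and the minimum is attained at $k=-Tg$.

The Fredholm argument of Lemma~\ref{lem:forward} shows that \eqref{eq:lin} is also well posed in $L^p(E)$ for $n\le p\le\infty$. Since $j=z^{-1}g+z^{-1}(V-\Ncal j)$, the map $y$ is continuous on $\overline E$, and
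\begin{equation}\label{eq:K}
T=z^{-1}+K,
\end{equation}
where $K$ is compact on $L^2(E)$ and bounded from $L^n(E)$ to $C(\overline E)$. In particular, $K$ has a symmetric kernel in $L^1(E\times E)$.

\subsection{Expansion of the energy}

Write $s_I=\sgn(I\cdot y)$, with $\sgn0=0$.

\begin{proposition}\label{prop:exp}
For every $I\in\Rd$, as $\tau\to\infty$,
\[
\Wcal(\tau I)=\tfrac12\tau^2R(I)+\tau(\log\tau-1)A(I)+\tau B(I)-\tfrac12(\log\tau)^2Q(I)+o\big((\log\tau)^2\big),
\]
where
\[
A(I)=\int_Eb\,|I\cdot y|\rmd S,\qquad B(I)=\int_Eb\,|I\cdot y|\log\frac{2|I\cdot y|}{a}\rmd S,\qquad Q(I)=\ip{bs_I}{Tbs_I}.
\]
\end{proposition}

\begin{proof}
Let $j_0=I\cdot y$ and $L=\log\tau$. The competitors for $\Wcal(\tau I)$ are $\tau j_0+k$ with $k\in H_0$. By \eqref{eq:orth},
\[
\Wcal(\tau I)-\Ecal(\tau j_0)=\min_{k\in H_0}\Big\{\tfrac12\ip{k}{(z+\Ncal)k}+\int_E\big(\Psi(\tau j_0+k)-\Psi(\tau j_0)\big)\rmd S\Big\}.
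\]
By convexity of $\Psi$ and \eqref{eq:min}, the right side is at least $-\frac12\ip{\psi(\tau j_0)}{T\psi(\tau j_0)}$. Since $\psi(\tau j_0)/L\to bs_I$ pointwise and boundedly, this lower bound is $-\frac12L^2Q(I)+o(L^2)$.

For the upper bound take $k=Lk_0$, where $k_0=-Tbs_I$ is bounded. The integral equals
\[
L^2\int_Ek_0\int_0^1L^{-1}\psi(\tau j_0+\theta Lk_0)\rmd\theta\rmd S=L^2\big(\ip{bs_I}{k_0}+o(1)\big)
\]
by bounded convergence. Where $j_0=0$, we use here that $\psi(\theta Lk_0)=O(\log L)$. By \eqref{eq:min}, the upper bound matches the lower one. Finally, $\Psi(s)=b|s|(\log(2|s|/a)-1)+O(1)$ uniformly on $\R$, which gives the expansion of $\Ecal(\tau j_0)$.
\end{proof}

Thus systems with the same data have the same $R$, $A$, $B$ and $Q$.

\subsection{Identification of the current densities}

A system is called \emph{$k$-regular} if the values of $y$ at any $k$ distinct points of $\overline E$ are linearly independent. This property depends only on $\sigma$ and $z$.

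\begin{proposition}\label{prop:first}
Let two $2$-regular systems have the same data. Then $a=\tilde a$ and $b=\tilde b$, and there is a homeomorphism $\Phi$ of $\overline E$ that preserves each $\overline E_m$, preserves surface measure, and satisfies $\tilde y\circ\Phi=y$. With $C_\Phi f=f\circ\Phi$, the operator $D=T-C_\Phi\tilde TC_\Phi^{-1}$ satisfies
\begin{equation}\label{eq:D}
\ip{bs_I}{Dbs_I}=0\qquad\forall\,I\in\Rd .
\end{equation}
If $D=0$, then $z=\tilde z$ and $\Ncal=C_\Phi\tilde\Ncal C_\Phi^{-1}$.
\end{proposition}

\begin{proof}
By $2$-regularity, $x\mapsto[y(x)]$ embeds $\overline E$ in the projective space of $\Rd$. Let $\mu$ and $\mu_1$ be the images under this map of $b|y|\rmd S$ and $b|y|\log(2|y|/a)\rmd S$. Representing projective points by unit vectors $\theta$, we have
\[
A(I)=\int|I\cdot\theta|\rmd\mu,\qquad
B(I)=\int|I\cdot\theta|\log|I\cdot\theta|\rmd\mu+\int|I\cdot\theta|\rmd\mu_1 .
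\]
An even signed measure on the sphere is determined by its integrals against the functions $|I\cdot\theta|$; see \cite[\S3.5]{Sch}. Hence $\mu=\tilde\mu$, and then $\mu_1=\tilde\mu_1$.

The support of $\mu$ is $[y(\overline E)]$. Therefore $\Phi=[\tilde y]^{-1}\circ[y]$ is a homeomorphism of $\overline E$, and $\tilde y\circ\Phi=\kappa y$ with $\kappa$ continuous and nowhere zero. The map $\Phi$ sends each component $\overline E_m$ onto some $\overline E_{m'}$. Comparing the continuous densities $\rmd\mu_1/\rmd\mu$ gives $|\kappa|=\tilde a_{m'}/a_m$ on $\overline E_m$. So $\kappa$ equals a constant $\kappa_m$ there. Now $\mu=\tilde\mu$ shows that $\Phi$ multiplies surface measure on $\overline E_m$ by the constant $c_m=b_m/(\tilde b_{m'}|\kappa_m|)$. Consequently
\[
I_{m'}=\int_{E_{m'}}I\cdot\tilde y\rmd S=c_m\kappa_m\int_{E_m}I\cdot y\rmd S=c_m\kappa_mI_m\qquad\forall\,I\in\Rd .
\]
Since $M\ge3$, this forces $m'=m$ and $c_m\kappa_m=1$. As $\Phi$ maps $\overline E_m$ onto itself, $c_m=1$. Thus $\kappa=1$, $a=\tilde a$ and $b=\tilde b$.

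The operator $C_\Phi$ is unitary, commutes with multiplication by elements of $\R^M$, and sends $\tilde s_I$ to $s_I$. So \eqref{eq:D} is the equality $Q=\tilde Q$. If $D=0$, then $z^{-1}-\tilde z^{-1}$ is compact by \eqref{eq:K}, and hence zero. Moreover, $C_\Phi$ then identifies the compressions of $z+\tilde\Ncal$ and $z+\Ncal$ to $H_0$. By \eqref{eq:orth} and $R=\tilde R$, it identifies the two quadratic forms on all functions with zero mean.
\end{proof}

\begin{remark}
The law with unequal transfer coefficients is $j=\frac a2(e^{\eta/b^+}-e^{-\eta/b^-})$, where $\eta=\psi(j)$. In this case $\Psi(s)=b^\pm|s|(\log(2|s|/a)-1)+O(1)$ for $\pm s\ge0$. Put $b=(b^++b^-)/2$. Off the zero set of $I\cdot y$, the limit of $\psi(\tau I\cdot y)/\log\tau$ is $bs_I$ plus an element of $\R^M$, which $T$ annihilates. Hence the even part of $\Wcal$ has the expansion above whenever $I\cdot y\ne0$ almost everywhere. We use \eqref{eq:D} only for such $I$, so the theorems below also hold for this law, with $b$ as just defined.
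\end{remark}

\section{Uniqueness in the plane}\label{sec:plane}

In this section $n=2$. Then $\overline\Omega$ is homeomorphic to a closed disc and the electrodes are arcs.

\subsection{Zeros of the current density}

\begin{lemma}\label{lem:haar}
Every planar system is $(M-1)$-regular.
\end{lemma}

\begin{proof}
For $V\in\R^M$, let $u=u^V\in C(\overline\Omega)$ be the potential of the linear CEM with electrode voltages $V$:
\begin{equation}\label{eq:robin}
\int_\Omega\sigma\nabla u\cdot\nabla v\rmd x=\int_Ez^{-1}(V-u)v\rmd S\qquad\forall\,v\in H^1(\Omega).
\end{equation}
The functions $I\cdot y$ with $I\ne0$ are exactly the functions $(V-u^V)/z$ with nonconstant $V$. Since $\dim\Rd=M-1$, we must show that these have at most $M-2$ zeros in $\overline E$.

\emph{Step 1: maximum principles.} Every component $O$ of $\{u>t\}\subset\overline\Omega$ meets some $\overline E_l$ with $V_l>t$. Otherwise, take $v=(u-t)1_O$ in \eqref{eq:robin}. The right side is nonpositive, so $v$ is a positive constant. Then $O=\overline\Omega$ and the right side is negative, which is absurd. The analogous statement holds for $\{u<t\}$.

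Moreover, for nonconstant $V$,
\begin{equation}\label{eq:strict}
\min V<u<\max V\quad\text{on }\overline\Omega .
\end{equation}
Indeed, $w=\max V-u$ is nonnegative and not identically zero. Choose a smooth vector field $F$ with $F\cdot\nu\ge\max z^{-1}$ on $\partial\Omega$. Then \eqref{eq:robin} gives $\int_\Omega(\sigma\nabla w\cdot\nabla v+\dv(Fwv))\rmd x\ge0$ for smooth $v\ge0$. After flattening the boundary and reflecting, $w$ is a supersolution of an equation with bounded coefficients. The weak Harnack inequality \cite[Theorem~8.18]{GT} yields $w>0$. The lower bound is symmetric.

\emph{Step 2: sign changes.} Fix disjoint open arcs $J_m\supset\overline E_m$. Suppose that $n_m\ge1$ points are marked on each $J_m$, and that $u-V_m$ is nonzero at these points and alternates in sign along $J_m$. We claim that
\begin{equation}\label{eq:count}
\sum_m(n_m-1)\le M-2 .
\end{equation}
After a small change of $V$, we may assume that its entries are distinct. By Step~1, each positive marked point of $J_m$ is joined by a path in $\{u>V_m\}$ to some $\overline E_l$ with $V_l>V_m$. Regard this path as an edge between the vertices $m$ and $l$.

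Suppose that the resulting graph has a cycle, and let $m$ be its vertex with the smallest voltage. Both edges of the cycle at $m$ start from positive marked points $x,x'\in J_m$, and all paths of the cycle lie in $\{u>V_m\}$. Between $x$ and $x'$ there is a negative marked point. Join it by a path $\gamma$ in $\{u<V_m\}$ to an electrode with voltage below $V_m$. That electrode is not on the cycle. The endpoints of $\gamma$ therefore split $\partial\Omega$ into two arcs which separate $x$ from $x'$, and every other $J_l$ of the cycle lies in just one of them. Hence some path of the cycle joins the two arcs and must meet $\gamma$. This is impossible.

So the graph is a forest, and there are at most $M-1$ positive marked points. Likewise there are at most $M-1$ negative ones. This proves \eqref{eq:count}.

\emph{Step 3: zeros.} Let $V$ be nonconstant, and select $k_m\ge0$ zeros of $u-V_m$ in $\overline E_m$. By (U), $u-V_m$ vanishes on no subarc of $J_m$. Thus we can choose $k_m+1$ points of $J_m$ that interlace the selected zeros and at which $u\ne V_m$.

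Replace $V$ by $V+\delta\varepsilon$, where $\varepsilon\in\{\pm1\}^M$ is nonconstant and $\delta>0$ is small. The signs at the interlacing points are unchanged. By \eqref{eq:strict} for $u^\varepsilon$, the new sign at each selected zero in $\overline E_m$ is $-\varepsilon_m$. Consider one zero and its two neighbouring interlacing points. The numbers of sign changes among these three points for $\varepsilon_m=1$ and for $\varepsilon_m=-1$ add up to two. Hence one choice of $\varepsilon_m$ gives at least $k_m$ sign changes on $J_m$. By \eqref{eq:strict}, an electrode of maximal voltage has $k_m=0$, so its sign can be chosen to make $\varepsilon$ nonconstant. Now \eqref{eq:count} gives $\sum k_m\le M-2$.
\end{proof}

\subsection{Uniqueness result}

\begin{theorem}\label{thm:plane}
Let $n=2$ and $M\ge4$. If two systems have the same data, then
\[
z=\tilde z,\qquad a=\tilde a,\qquad b=\tilde b,\qquad \Ncal=\tilde\Ncal .
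\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:haar}, Proposition~\ref{prop:first} applies. Orient $\partial\Omega$, fix a basis of $\Rd$, and set
\[
\Delta(x_1,\dots,x_{M-1})=\det\big(y(x_1),\dots,y(x_{M-1})\big).
\]
This determinant is nonzero whenever the points are distinct.

Since $\Phi$ preserves arc length, it either fixes or reverses each $\overline E_m$. Consider the configurations with $x_1<x_2$ in $\overline E_m$ and with one point on each of $M-3$ other fixed electrodes. They form a connected set. Along the segment from $(\sigma,z)$ to $(\tilde\sigma,\tilde z)$, the potentials vary continuously in $H^1(\Omega)$ and remain bounded in a H\"older space. Hence $y$ varies continuously in $C(\overline E)$, and $\Delta$ and $\tilde\Delta$ have one and the same sign on all these configurations. On the other hand, $\Delta(x_1,x_2,\dots)=\tilde\Delta(\Phi x_1,\Phi x_2,\dots)$. A reversal of $\overline E_m$ would interchange the order of the first two points and so change the sign. Thus $\Phi$ is the identity.

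It remains to prove $D=0$. Fix $M-4$ distinct endpoints $e_1,\dots,e_{M-4}$ of electrodes. For distinct $x,x'\in E$, define $I\in\Rd$ by
\[
I\cdot y(t)=\Delta(t,x,x',e_1,\dots,e_{M-4}).
\]
The only zeros of this function in $E$ are $x$ and $x'$. It changes sign at $x$, because $\Delta(t,t',x',\dots)$ is antisymmetric in $(t,t')$ and has a fixed sign for $t<t'$ near $x$. Likewise it changes sign at $x'$. Let $\chi_x$ be the indicator function of the part of the electrode that follows $x$. Modulo $\R^M$,
\[
bs_I=\pm2b(x)\chi_x\pm2b(x')\chi_{x'},
\]
and the two signs are opposite if $x$ and $x'$ lie on the same electrode.

Recall that $D$ is symmetric and annihilates $\R^M$. For $x,x'$ on the same electrode, \eqref{eq:D} gives $\ip{\chi_x-\chi_{x'}}{D(\chi_x-\chi_{x'})}=0$. Letting $x'$ tend to the end of the electrode, we obtain $\ip{\chi_x}{D\chi_x}=0$. Then \eqref{eq:D} gives $\ip{\chi_x}{D\chi_{x'}}=0$ for all $x,x'\in E$. The functions $\chi_x$ span a dense subspace of $L^2(E)$, so $D=0$.
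\end{proof}

\begin{corollary}\label{cor:plane}
Let $n=2$ and $M\ge4$, and let two systems with scalar conductivities have the same data. The systems are equal in each of the following cases:
\begin{itemize}
\item[(i)] $\partial\Omega$ is smooth and $\sigma,\tilde\sigma\in C^\infty(\overline\Omega)$;
\item[(ii)] $\sigma$ and $\tilde\sigma$ are merely measurable, and they coincide near $\partial\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $f\in C_0^\infty(E_1)$, and let $u$ be the potential generated by the current $\partial_sf$, where $s$ is arc length. Its stream function $u^*$ solves $\dv(\sigma^{-1}\nabla u^*)=0$, with $u^*=f$ and $\sigma^{-1}\partial_\nu u^*=-\partial_su$ on $\partial\Omega$. So the Dirichlet-to-Neumann maps of $1/\sigma$ and $1/\tilde\sigma$ agree on $E_1$ for voltages supported in $E_1$. Such data determine a smooth planar conductivity \cite{IUY}.

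(ii) By Lemma~\ref{lem:layer} the full boundary maps agree. These determine a bounded, uniformly positive scalar conductivity in the plane \cite{AP}.
\end{proof}

\section{Uniqueness in higher dimensions}\label{sec:space}

\subsection{Inversion of the second order term}

For $n\ge3$ the nodal sets form only a finite dimensional family of hypersurfaces, and the last step of Theorem~\ref{thm:plane} needs a substitute.

\begin{proposition}\label{prop:fourier}
If the first system in Proposition~\ref{prop:first} is $4$-regular, then $D=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, $D$ is the sum of $z^{-1}-\tilde z^{-1}$ and an operator with a symmetric integrable kernel. Let $k(x,x')$ be this kernel multiplied by $b(x)b(x')$. By Fubini's theorem, $s_I^2=1$ almost everywhere for almost every $I$. Hence \eqref{eq:D} gives
\begin{equation}\label{eq:const}
\iint_{E\times E}k(x,x')s_I(x)s_I(x')\rmd S\rmd S={\rm const}\qquad\text{for a.e. }I .
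\end{equation}
It suffices to prove $k=0$. Indeed, $D$ is then a multiplication operator with $D1=0$.

Let $\Gamma=\{ty(x):t\in\R,\ x\in\overline E\}$, a closed cone in $\Rd$. For $x\ne x'$ and $tt'\ne0$, put
\[
Y(x,x',t,t')=ty(x)+t'y(x').
\]
By $4$-regularity, $Y$ takes values outside $\Gamma$, and its value determines $(x,x',t,t')$ up to the interchange $(x,t)\leftrightarrow(x',t')$.

Consider a compact set disjoint from $\Gamma$, and choose $0<\delta<\rho$ so that its points have distance at least $\delta$ from $\Gamma$ and norm at most $\rho$. If $Y$ lies in this set, then
\[
\delta\le|t'|\dist(y(x'),\R y(x))\le\rho,\qquad \delta\le|t|\dist(y(x),\R y(x'))\le\rho .
\]
For fixed $x\neq x'$, the integral of $|tt'|^{-1}$ over such $(t,t')$ is at most $4\log^2(\rho/\delta)$. Therefore the image under $Y$ of
\[
k(x,x')\rmd S\rmd S\,\frac{\rmd t\rmd t'}{tt'}
\]
is a signed Radon measure $\lambda$ on $\Rd\setminus\Gamma$.

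Let $\varphi\in C_0^\infty(\Rd\setminus\Gamma)$, and let $\hat\varphi$ be its Fourier transform. We have $\sgn s=(i\pi)^{-1}\,{\rm p.v.}\!\int e^{its}t^{-1}\rmd t$, with uniformly bounded truncations. Fourier inversion thus gives, for $x\ne x'$,
\[
\int s_I(x)s_I(x')\hat\varphi(I)\rmd I=c\iint\varphi\big(ty(x)+t'y(x')\big)\frac{\rmd t\rmd t'}{tt'},
\]
with a constant $c\ne0$. Integrate \eqref{eq:const} against $\hat\varphi$, whose integral vanishes because $\varphi(0)=0$. We obtain $\int\varphi\rmd\lambda=0$, so $\lambda=0$.

Finally, for disjoint compact sets $F,F'\subset\overline E$, the two-to-one property of $Y$ and the symmetry of $k$ yield
\[
0=\lambda\big(Y(F\times F'\times[1,2]^2)\big)=2(\log2)^2\iint_{F\times F'}k\rmd S\rmd S .
\]
Hence $k=0$ almost everywhere.
\end{proof}

\subsection{Regularity of small electrodes}

From now on $n\ge3$. Fix $x_0\in\partial\Omega$ and $\rho>0$ such that $\partial\Omega$ is smooth in $B(x_0,\rho)$. Also fix $\Lambda\ge1$ and $\alpha\in(0,1)$. A system is \emph{admissible} if $\sigma$ is scalar and
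\[
\Lambda^{-1}\le\sigma\le\Lambda,\qquad \|\sigma\|_{C^\alpha(\overline\Omega\cap B(x_0,\rho))}\le\Lambda,\qquad z_m\ge\Lambda^{-1}.
\]
Let $\chi$ denote boundary normal coordinates, defined near the origin in the half-space $\{\xi_n\ge0\}$, with $\chi(0)=x_0$ and $D\chi(0)$ orthogonal. We identify $\R^{n-1}$ with $\{\xi_n=0\}$.

By \cite[Theorems 3.1 and 3.2 and the subsequent remarks]{CK}, the Neumann problem has a symmetric Green's function $G$ on $\overline\Omega\times\overline\Omega$. It is locally H\"older continuous off the diagonal and satisfies $|G(x,x')|\le C|x-x'|^{2-n}$.

\begin{lemma}\label{lem:green}
There is $c_n>0$ such that $\sigma(x')|x-x'|^{n-2}G(x,x')\to c_n$ as $|x-x'|\to0$. The convergence is uniform over $x\in\overline\Omega$, $x'\in\partial\Omega\cap B(x_0,\rho/2)$ and admissible $\sigma$.
\end{lemma}

\begin{proof}
Take any sequence of $(\sigma,x,x')$ with $s=|x-x'|\to0$, and consider $\sigma(x')s^{n-2}G(x'+s\xi,x')$. These functions are bounded by $C|\xi|^{2-n}$. Along a subsequence they converge away from $0$, locally uniformly and weakly in $H^1_{\rm loc}$, to a harmonic function in a half-space. The limit has zero Neumann data off the origin and unit flux from the origin. By reflection and the bound, it is the half-space Neumann function $c_n|\xi|^{2-n}$.
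\end{proof}

Let $t_1,\dots,t_M\in\R^{n-1}$ be distinct. For $S\subset\{1,\dots,M\}$, let $\Pcal_S$ be the space of tuples $(f_m)_{m\in S}$ of the form
\[
f_m(\xi)=c_m+\sum_{l\notin S}q_l|\xi-t_l|^{2-n},\qquad c_m,q_l\in\R,\quad\sum_{l\notin S}q_l=0 .
\]
We say that the points are in \emph{general position} if the following holds for every $S$ and all integers $k_m\ge1$ with $\sum_{m\in S}k_m\le4$: the Taylor polynomials of degree $k_m-1$ of $f_m|_{\R^{n-1}}$ at $t_m$, $m\in S$, can be prescribed simultaneously and arbitrarily.

\begin{lemma}\label{lem:generic}
If $M\ge\binom{n+2}{3}+1$, then almost every $(t_1,\dots,t_M)$ is in general position.
\end{lemma}

\begin{proof}
We need full row rank for the matrix with columns indexed by $l\notin S$ and with rows $1$ and $(\partial^\beta|\cdot|^{2-n})(t_m-t_l)$. Here $m\in S$, and $\beta$ is a tangential multi-index with $1\le|\beta|<k_m$. The number of rows is $1-|S|+\sum_m\binom{n+k_m-2}{k_m-1}$. For the partitions of $4$, the last sum equals $\binom{n+2}3$, $\binom{n+1}2+1$, $2n$, $n+2$ or $4$. So there are at most $M-|S|$ rows.

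The rows are linearly independent as functions of $t_l$. To see this, consider the strongest singularity of a linear combination at $t_m$. It suffices to know that $P(\partial)|\xi|^{2-n}$ does not vanish identically on $\R^{n-1}\setminus\{0\}$ when $P\ne0$ is a homogeneous polynomial. If it did, its Fourier transform $cP(i\eta)/|\eta|$ would be a polynomial, which is impossible for $n-1\ge2$.

Hence a maximal minor is nonzero for suitable points $t_l$. It is real-analytic on the connected set of distinct $M$-tuples, and so it is nonzero almost everywhere.
\end{proof}

We next show that the ability to prescribe Taylor polynomials persists at all small scales. Call a function \emph{even} if it is even in $\xi_n$. Restriction to $\R^{n-1}$ is a degree-preserving bijection from the even harmonic polynomials onto all polynomials on $\R^{n-1}$. Let $\Pi_k$ be the space of even harmonic polynomials of degree at most $k$.

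Let $\Ycal_i$, $i=1,2,\dots$, be finite dimensional spaces of even solutions of $\dv(A_i\nabla v)=0$ in a fixed ball about $0$, where $A_i\to{\rm Id}$ in $C^\alpha$. We call the sequence \emph{$k$-rich} if every $P\in\Pi_k$ is the Taylor polynomial of degree $k$ at $0$ of an $L^2$-limit of functions $v_i\in\Ycal_i$.

\begin{lemma}\label{lem:zoom}
If $(\Ycal_i)$ is $k$-rich and $s_i\to0+$, then every $P\in\Pi_k$ is the limit in $C^1(\overline B_2)$ of functions $v_i(s_i\,\cdot)$ with $v_i\in\Ycal_i$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(B_1)$, put $\epsilon_i=\|A_i-{\rm Id}\|_\infty$, and let
\[
d_i(s)=\sup_{P\in\Pi_k,\ \|P\|=1}\ \inf_{v\in\Ycal_i}\|v(s\,\cdot)-P\| .
\]
If $P$ is homogeneous of degree $l\le k$ and a limit function $f$ has Taylor polynomial $P$, then $s^{-l}f(s\,\cdot)=P+O(s)$. Hence
\begin{equation}\label{eq:start}
\limsup_{i\to\infty}d_i(s)\le Cs\qquad\text{for each small }s .
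\end{equation}

Suppose that $d=d_i(s)$ and $\epsilon_i$ are small. Given $P\in\Pi_k$, let $w$ be its orthogonal projection in $L^2(B_1)$ onto $\{v(s\,\cdot):v\in\Ycal_i\}$. Let $h$ be the harmonic function in $B_{1/2}$ with the boundary values of $w$. By Caccioppoli's inequality and the energy estimate, $\|w-h\|_{L^2(B_{1/2})}\le C\epsilon_i\|P\|$.

Write $h=P_1+h_1$, where $P_1\in\Pi_k$ is the Taylor polynomial of $h$. Harmonic terms of different degrees are orthogonal, so both $P_1-P$ and $h_1$ have norm at most $C(d+\epsilon_i)\|P\|$ in $L^2(B_{1/2})$. In particular, the linear map $P\mapsto P_1$ is a bijection of $\Pi_k$. For $\theta\le1/4$ we obtain
\[
\|P_1(\theta\,\cdot)\|\ge c\,\theta^k\|P\|,\qquad
\|(w-P_1)(\theta\,\cdot)\|\le C\big(\theta^{k+1}d+\theta^{-n/2}\epsilon_i\big)\|P\| .
\]
Fixing $\theta$ small enough gives
\begin{equation}\label{eq:step}
d_i(\theta s)\le\tfrac12d_i(s)+C\epsilon_i .
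\end{equation}
Also $d_i(\theta's)\le Cd_i(s)$ for $\theta\le\theta'\le1$, since $\Pi_k$ is invariant under dilations. Iterating \eqref{eq:step} from \eqref{eq:start}, we find $\limsup_id_i(4s_i)\le Cs$ for every small $s$. Thus $d_i(4s_i)\to0$. This gives convergence in $L^2(B_4)$, and interior Schauder estimates give convergence in $C^1(\overline B_2)$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $t_1,\dots,t_M$ be in general position, with $M\ge\binom{n+2}{3}+1$. There is $h>0$, depending only on $\Omega,x_0,\rho,\Lambda,\alpha$ and these points, with the following property. If $0<r<h$ and
\begin{equation}\label{eq:design}
E_m\subset\{\chi(r\xi):\xi\in\R^{n-1},\ |\xi-t_m|<h\},\qquad m=1,\dots,M,
\end{equation}
then every admissible system is $4$-regular.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of electrode configurations and admissible systems, with $h,r\to0$, in which the values of $y$ at no more than four distinct \emph{marked} points satisfy a linear relation with all coefficients nonzero. We suppress the index and pass to subsequences freely. We may assume that $\overline E_m$ contains a fixed number $k_m$ of marked points, and we let $S=\{m:k_m\ge1\}$. To reach a contradiction, we construct a solution of the linear CEM whose current density vanishes at all marked points except one, where it is nonzero.

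\emph{Step 1: removal of the contact term.} Use the coordinates $x=\chi(r\xi)$, and divide the equation by $\sigma(x_0)r^{n-2}$. The linear CEM becomes $\dv(A\nabla u)=0$, with conormal derivative $J=\zeta(V_m-u)$ on the rescaled electrode $F_m$ and zero elsewhere. Here $A\to{\rm Id}$ locally in $C^\alpha$, $A$ has no mixed normal and tangential entries, and $0<\zeta\le Cr$ on the electrodes. We set $\zeta=0$ off the electrodes. The numbers $q_m=\int_{F_m}J$ are a common multiple of the currents $I_m$. By Lemma~\ref{lem:green},
\begin{equation}\label{eq:pot}
u(\xi)={\rm const}+\int\big(c_n|\xi-\xi'|^{2-n}+o(1)\big)J(\xi')\rmd\xi',
\end{equation}
where $o(1)$ is uniform for $\xi$ in compact sets avoiding the points $t_l$.

Fix half-balls $B_m^+$ centred at $t_m$ with disjoint closures. Let $\omega_m$ solve the equation in $B_m^+$, with $\omega_m=1$ on the curved part of the boundary and conormal derivative $-\zeta\omega_m$ on the flat part. Then $0\le\omega_m\le1$, so the Neumann data are $O(r)$. It follows that $\omega_m\to1$ uniformly and, after decreasing $\alpha$, in $C^\alpha$ away from the curved part.

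The functions $V_m-u$ and $\omega_m$ satisfy the same condition on the flat part. Hence
\[
v_m=(V_m-u)/\omega_m
\]
solves $\dv(\omega_m^2A\nabla v_m)=0$ with zero conormal derivative there. We extend $v_m$ by even reflection. The reflected coefficient tends to ${\rm Id}$ locally in $C^\alpha$. On $\overline F_m$, the zeros of $v_m$ are those of the current density.

\emph{Step 2: the limits of $v_m$.} By \eqref{eq:pot} and the maximum principle, the oscillation of $v_m$ in $B_m^+$ is at most $C\|J\|_{L^1}$. Put $\eta_m=\int_{F_m}\zeta\omega_m$, which tends to zero. Since $J=\zeta\omega_mv_m$ on $F_m$,
\[
\|J-\zeta\omega_mv_m(t_m)\|_{L^1(F_m)}\le C\eta_m\|J\|_{L^1}.
\]
This implies $\|J\|_{L^1(F_m)}\le|q_m|+2C\eta_m\|J\|_{L^1}$. Summing over $m$, we obtain
\begin{equation}\label{eq:q}
\|J\|_{L^1}\le C|q|,\qquad |q_m|\le C\eta_m\big(|v_m(t_m)|+|q|\big).
\end{equation}

Fix $l_0\notin S$. To $q\in\Rd$ assign the $M-1$ numbers $v_m(t_m)$, $m\in S$, and $q_l$, $l\notin S\cup\{l_0\}$. By \eqref{eq:q}, this linear map is eventually invertible, with uniformly bounded inverse. Hold these $M-1$ numbers fixed. Then $q_m\to0$ for $m\in S$. By \eqref{eq:pot}, $u$ minus a constant converges away from the points $t_l$ to
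\[
u_\infty=c_n\sum_{l\notin S}(\lim q_l)\,|\xi-t_l|^{2-n}.
\]
For $m\in S$, the functions $v_m$ are bounded, and $v_m-(V_m-u)\to0$ uniformly. By Schauder estimates, $v_m$ therefore converges in $C^1$ near $t_m$ to $v_m(t_m)+u_\infty(t_m)-u_\infty$. Thus every element of $\Pcal_S$ is a $C^1$-limit of tuples $(v_m)_{m\in S}$.

\emph{Step 3: imposing the zeros.} We use the following elementary observation. Suppose that each $f$ in a finite dimensional space is the limit of a sequence depending linearly on $f$. Suppose also that finitely many linear functionals converge along these sequences to linearly independent functionals of $f$. If the limit functionals annihilate $f$, then its sequence can be corrected by $o(1)$ so that the original functionals annihilate it exactly.

Choose $m$ with $k_m$ maximal. As \emph{base point} choose a marked point of $\overline F_m$, belonging to a closest pair of marked points if $k_m\ge2$, and translate it to the origin. Any other electrode $F_l$ carries at most two marked points. The vanishing of $v_l$ at these is expressed by a point value and, if there are two, a difference quotient. These functionals converge to the value and a tangential derivative at $t_l$. By general position and the observation, the functions $v_m$ of the solutions satisfying all these conditions form a $k$-rich sequence. Here $k=k_m-1$ is the number of marked points left, apart from the base point.

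Now suppose that we have a $k$-rich sequence and $k\ge1$ remaining points, all tending to the origin. Rescale so that the farthest has distance one from the origin. By Lemma~\ref{lem:zoom}, every element of $\Pi_k$ is a $C^1$-limit of the rescaled functions. Some number $k'\ge1$ of the points converge to nonzero limits, and the others tend to the origin. If $k'=3$, the limits are distinct, because the base point belongs to a closest pair. If $k'=2$ and the limits coincide, we replace one point value by a difference quotient. The limit functionals are thus values at $k'$ distinct nonzero points, or a value and a tangential derivative at one nonzero point.

Choose a linear form $\ell$ on $\R^{n-1}$ that takes distinct nonzero values at the limit points and does not vanish on the direction of differentiation, if there is one. By Hermite interpolation in one variable, the limit functionals can be given arbitrary values on the span of $\ell^{k-k'+1},\dots,\ell^k$. Hence every polynomial of degree at most $k-k'$ is the Taylor polynomial of a polynomial of degree at most $k$ that they annihilate. By the observation, imposing the $k'$ zeros leaves a $(k-k')$-rich sequence, with $k-k'$ points remaining.

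After at most three repetitions we have a $0$-rich sequence whose members vanish at all marked points other than the base point. It contains functions whose values at the base point tend to $1$. This is the desired contradiction.
\end{proof}

\subsection{Uniqueness result}

We call an electrode \emph{asymmetric} if the identity is the only homeomorphism of its closure that preserves the lengths of curves. For $n=3$, a curvilinear triangle with three sides of different lengths is an example.

\begin{theorem}\label{thm:space}
Let $n\ge3$ and $M\ge\binom{n+2}3+1$. For almost every $(t_1,\dots,t_M)$ there is $h>0$ such that the following holds for all $0<r<h$ and all electrodes satisfying \eqref{eq:design}. If two admissible systems have the same data, then
\[
z=\tilde z,\qquad a=\tilde a,\qquad b=\tilde b,\qquad\Ncal=C_\Phi\tilde\Ncal C_\Phi^{-1},
\]
where $\Phi$ is a length-preserving homeomorphism of each $\overline E_m$. In particular, $\Ncal$ and $\tilde\Ncal$ agree on $E_1$ if $E_1$ is asymmetric, and $\Ncal=\tilde\Ncal$ if all electrodes are asymmetric.
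\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic} and Proposition~\ref{prop:small}, both systems are $4$-regular. Propositions~\ref{prop:first} and~\ref{prop:fourier} give everything except the preservation of length.

The kernel $G(x,x')-\tilde G(\Phi x,\Phi x')$ defines the zero form on bounded functions with zero mean on $E$. It therefore equals $g(x)+g(x')$ almost everywhere. The function $g$ is obtained by averaging the kernel in one variable. It is bounded, since $\Phi$ preserves measure and $|x-x'|^{2-n}$ is uniformly integrable on $\partial\Omega$. By continuity, the kernel is bounded off the diagonal. Lemma~\ref{lem:green} now gives, uniformly as $|x-x'|\to0$,
\[
\frac{|\Phi x-\Phi x'|}{|x-x'|}-\kappa(x')\to0,\qquad
\kappa(x')=\Big(\frac{\sigma(x')}{\tilde\sigma(\Phi x')}\Big)^{1/(n-2)}.
\]

By invariance of domain, $\Phi$ maps $E$ onto $E$. The image of a surface ball of radius $s$ about $x'\in E$ thus lies between two surface balls of radii $(\kappa(x')+o(1))s$. Preservation of measure forces $\kappa=1$. Hence $\Phi$ preserves the lengths of curves.
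\end{proof}

\begin{corollary}\label{cor:space}
In Theorem~\ref{thm:space}, let $E_1$ be asymmetric, and let $\sigma$ and $\tilde\sigma$ be Lipschitz and equal near $\partial\Omega$. Then the two systems are equal.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:layer} the full boundary maps agree. For $n\ge3$, these determine a positive Lipschitz conductivity in a bounded Lipschitz domain \cite{CR}.
\end{proof}

\section{Conclusions}\label{sec:con}

With Butler--Volmer contacts, a fixed finite set of electrodes carries the continuum Neumann-to-Dirichlet map on the area that it covers, and it identifies its own contact parameters. Four arbitrary electrodes suffice in the plane, and eleven suitably placed ones in space. These numbers do not depend on any resolution. Large currents are only a device of the proof: by Lemma~\ref{lem:forward}, the law \eqref{eq:law} needs to be valid for small currents only.

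The results concern exact data on an open set of current patterns, and we have proved no stability estimate. Two electrodes do not suffice in general, since a conductivity and its mirror image give the same data when both electrodes are symmetric about an axis of a disc. We leave open the case of three planar electrodes, the case $z=0$, and general electrode configurations for $n\ge3$. In Corollary~\ref{cor:space}, equality near the boundary is used only to solve the continuum problem. For smooth conductivities and domains, it could be dropped given a counterpart of the local Dirichlet-to-Neumann theorem of \cite{OAI} with an insulating inaccessible boundary.

\begin{thebibliography}{99}

\bibitem{APSS} G.~S. Alberti, D.~Poletti, S.~Sanna and M.~Santacesaria, Analytic inverse problems with finitely many random measurements, arXiv:2608.14324.

\bibitem{AS} G.~S. Alberti and M.~Santacesaria, Calder\'on's inverse problem with a finite number of measurements, \emph{Forum Math. Sigma} 7 (2019), e35.

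\bibitem{Ale} G.~Alessandrini, Strong unique continuation for general elliptic equations in 2D, \emph{J. Math. Anal. Appl.} 386 (2012), 669--676.

\bibitem{AM} G.~Alessandrini and R.~Magnanini, Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions, \emph{SIAM J. Math. Anal.} 25 (1994), 1259--1268.

\bibitem{AP} K.~Astala and L.~P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} 163 (2006), 265--299.

\bibitem{AL} M.~Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{Bor} K.~Borsuk, On the $k$-independent subsets of the Euclidean space and of the Hilbert space, \emph{Bull. Acad. Polon. Sci. Cl. III} 5 (1957), 351--356.

\bibitem{CR} P.~Caro and K.~M. Rogers, Global uniqueness for the Calder\'on problem with Lipschitz conductivities, \emph{Forum Math. Pi} 4 (2016), e2.

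\bibitem{CK} J.~Choi and S.~Kim, Neumann functions for second order elliptic systems with measurable coefficients, \emph{J. Differential Equations} 254 (2013), 2834--2860.

\bibitem{CIM} E.~B. Curtis, D.~Ingerman and J.~A. Morrow, Circular planar graphs and resistor networks, \emph{Linear Algebra Appl.} 283 (1998), 115--150.

\bibitem{DS} J.~Dard\'e and S.~Staboulis, Electrode modelling: The effect of contact impedance, arXiv:1312.4202.

\bibitem{GL} N.~Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, \emph{Indiana Univ. Math. J.} 35 (1986), 245--268.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{H19} B.~Harrach, Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes, \emph{Inverse Problems} 35 (2019), 024005.

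\bibitem{H26} B.~Harrach, Identifying piecewise polynomial conductivities with a single boundary measurement, arXiv:2612.09272.

\bibitem{HPS} N.~Hyv\"onen, P.~Piiroinen and O.~Seiskari, Point measurements for a Neumann-to-Dirichlet map and the Calder\'on problem in the plane, \emph{SIAM J. Math. Anal.} 44 (2012), 3526--3536.

\bibitem{IUY} O.~Yu. Imanuvilov, G.~Uhlmann and M.~Yamamoto, The Calder\'on problem with partial data in two dimensions, \emph{J. Amer. Math. Soc.} 23 (2010), 655--691.

\bibitem{Kian} Y.~Kian, Determination of quasilinear terms from restricted data and point measurements, arXiv:2309.06007.

\bibitem{LLLS} M.~Lassas, T.~Liimatainen, Y.-H. Lin and M.~Salo, Inverse problems for elliptic equations with power type nonlinearities, \emph{J. Math. Pures Appl.} 145 (2021), 44--82.

\bibitem{NT} J.~Newman and K.~E. Thomas-Alyea, \emph{Electrochemical Systems}, 3rd ed., Wiley, 2004.

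\bibitem{Nit} R.~Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, \emph{J. Differential Equations} 251 (2011), 860--880.

\bibitem{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, github.com/openai/math.

\bibitem{ST} M.~Salo and L.~Tzou, Inverse problems for semilinear elliptic PDE with measurements at a single point, \emph{Proc. Amer. Math. Soc.} 151 (2023), 2023--2030.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SCI} E.~Somersalo, M.~Cheney and D.~Isaacson, Existence and uniqueness for electrode models for electric current computed tomography, \emph{SIAM J. Appl. Math.} 52 (1992), 1023--1040.

\bibitem{SU} J.~Sylvester and G.~Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

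\bibitem{Vil} T.~Vilhunen, J.~P. Kaipio, P.~J. Vauhkonen, T.~Savolainen and M.~Vauhkonen, Simultaneous reconstruction of electrode contact impedances and internal electrical properties: I. Theory, \emph{Meas. Sci. Technol.} 13 (2002), 1848--1854.

\bibitem{VX} M.~Vogelius and J.-M. Xu, A nonlinear elliptic boundary value problem related to corrosion modeling, \emph{Quart. Appl. Math.} 56 (1998), 479--505.

\end{thebibliography}

\end{document}
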